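\documentclass{amsart}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{other}[lemma]{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}

\begin{document}
\title{A short proof of the existence of closed geodesics on
incomplete spheres.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of the theorem of Norbury and Rubinstein on
    embedded closed geodesics on a positively curved two-sphere with
    one incomplete point.  It requires no analysis of how a flowing
    loop approaches that point.
\end{abstract}

\maketitle

\section{Introduction.}
Every smooth Riemannian two-sphere carries an embedded closed
geodesic.  This can fail once the metric degenerates at a point, since
loops may run into that point as they are shortened.  Degenerate
metrics appear on orbit spaces, where closed geodesics correspond to
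invariant minimal hypersurfaces \cite{HLaMin}.

Throughout, $D=S^2-\{p\}$ has a smooth metric of Gaussian curvature
$K>0$.  Near the incomplete point $p$ it is asymptotic, in the sense
of Section~\ref{sec:asym}, to
\begin{equation}  \label{eq:model}
    ds^2=dr^2+r\,d\theta^2.
\end{equation}
This model has curvature $1/(4r^2)$, whose integral is infinite.
Geodesics are not allowed to pass through $p$.  Our purpose is to
reprove the main theorem of Norbury and Rubinstein \cite{NRuClo}.

\begin{thm}  \label{th:main}
    Let $D$ be positively curved and asymptotic to (\ref{eq:model}).
    Then $D$ contains an embedded closed geodesic provided that

    (i) $D$ has an isometry of finite order greater than 2; or

    (ii) the shortest geodesic of $D$ is long.
\end{thm}
Condition (ii) is recalled in Definition~\ref{def:long}.  An example
in \cite[\S6]{NRuClo} shows that some such assumption is needed.

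Poincar\'e \cite{PoiLig} proposed looking for a closed geodesic among
the loops that enclose total curvature $2\pi$, and Gage \cite{GagDef}
found a length decreasing flow that preserves this class.  Norbury and
Rubinstein apply Gage's flow to a two-parameter family of loops, with
the circles $r=$ constant as barriers.  We keep this setting.  The
difficult part of their proof concerns the loops that fall into $p$.
They construct self-similar solutions of the flow, use them to show
that such a loop arrives from a definite direction, and argue that the
direction depends continuously on the initial loop.  If there were no
closed geodesic, this would retract a disk onto its boundary.

All of that analysis can be omitted, for two reasons.  First, the
topological argument already works at each \emph{finite} time.
Compactness then gives a single loop that never lies wholly inside a
fixed neighbourhood of $p$, and the fate of the other loops does not
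matter.  Second, every region cut out by finitely many disjoint
geodesics from $p$ to $p$ has infinite total curvature.  So a disk of
total curvature $2\pi$ can degenerate only by collapsing onto such
geodesics, and each of (i) and (ii) rules out the collapse.

The closest earlier argument is due to Drugan and Nguyen
\cite{DNgShr}, who use Gage's flow to construct a self-shrinking
torus; see also \cite{HoCon}.  From a one-parameter family they select
a loop that meets a fixed geodesic for all time.  Our selection is a
two-parameter version of theirs, and we obtain long time existence and
subsequential limits in the way that they do.  The idea that infinite
total curvature restricts the possible limits appears in the proof of
\cite[Proposition~3.3]{NRuClo}.  We make it precise using the
concavity of the distance to a geodesic boundary, which comes from
Cheeger and Gromoll \cite{CGrStr}.

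Apart from textbook facts we quote only Theorem~\ref{th:oaks}, the
existence theorem for the flow on a \emph{closed} surface, which the
original proof also needs.  No result of \cite{NRuClo} is used.
Section~\ref{sec:point} treats the geometry near $p$, and
Section~\ref{sec:flow} proves Theorem~\ref{th:main}.
Section~\ref{sec:corner} observes that the proof also allows the
corners that arise from toric surfaces.

\section{The incomplete point.}  \label{sec:point}

\subsection{Asymptotics}  \label{sec:asym}
Write $g$ for the metric on $D$ and $g_0$ for (\ref{eq:model}), in
which $\theta$ ranges over a circle and $r\to0$ at $p$.  Call a unit
vector $T$ \emph{horizontal} if $dr(T)=0$.  For $g_0$ such a vector
has $\nabla^2r(T,T)=1/(2r)$, the curvature of the circle $r=$
constant.  All that we require of the word \emph{asymptotic} is that,
uniformly as $r\to0$,
\begin{equation}  \label{eq:asym}
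    g/g_0\to1,\qquad r^2K\to\tfrac14,\qquad
    r\,\nabla^2r(T,T)\to\tfrac12\quad(T\ {\rm horizontal}).
\end{equation}
This holds, for instance, if $|\nabla_0^j(g-g_0)|_{g_0}=o(r^{-j})$ for
$j=0,1,2$.

Extend $r$ to a smooth positive function on $D$.  For small $r_0$ the
set $U=\{r<r_0\}$ is a punctured disk around $p$, and $D-U$ is
compact.  Let $d(x)$ be the distance from $x$ to $p$, and let
$B(x,\rho)$ denote an open metric ball.  The next lemma contains
everything that we use about (\ref{eq:model}).

\begin{lemma}  \label{th:local}
    There are $r_0,C>0$ such that:

    (A) the metric completion of $D$ is the sphere $D\cup\{p\}$;

    (B) $0<\nabla^2r(T,T)<CrK$ for horizontal $T$, wherever $r\leq r_0$;

    (C) $\liminf_{x\to p}\int_{B(x,\delta d(x))}K>0$ for each
    $\delta\in(0,1)$.
\end{lemma}
\begin{proof}
    The diameter of $\{r\leq\epsilon\}$ is $O(\sqrt\epsilon)$, which
    gives (A).  The ratio $\nabla^2r(T,T)/(rK)$ tends to 2, which
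    gives (B).  For (C), let $x=(a,\theta_0)$ with $a$ small.  Then
    $d(x)$ is comparable to $a$, so for some $c=c(\delta)\in(0,1/2)$
    the ball contains the box $|r-a|\leq ca$,
    $|\theta-\theta_0|\leq c\sqrt a$.  The area of this box is
    comparable to $c^2a^2$, and on it $K$ is comparable to $a^{-2}$.
\end{proof}

\subsection{Geodesic arcs}  \label{sec:arcs}
By an \emph{arc} we mean a geodesic in $D$ of finite length that tends
to $p$ at both ends.  Along any curve with arc length $s$, unit
tangent $T$ and curvature vector $k\nu$,
\begin{equation}  \label{eq:rss}
    r_{ss}=\nabla^2r(T,T)+k\,dr(\nu).
\end{equation}
On an arc $k=0$, so by (B) the maximum of $r$ is attained outside $U$.
The lengths of arcs therefore have a positive lower bound.  Let $\ell$
be the infimum of the lengths of embedded arcs, with $\ell=\infty$ if
there are none.

\begin{lemma}  \label{th:infinite}
    Let $\Gamma$ be a finite, possibly empty, union of disjoint
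    embedded arcs.  Then $\int_HK=\infty$ for every component $H$ of
    $D-\Gamma$.
\end{lemma}
\begin{proof}
    Fix $y\in H$.  The closure $\overline H\subset S^2$ is compact and
    contains a path of finite length from $p$ to $y$, since we may
    follow an arc when $\Gamma\neq\emptyset$.  Let $\eta(s)$ be a
    shortest such path, parametrised by arc length with $\eta(0)=p$.
    Away from $p$ the boundary of $H$ is geodesic, so $\overline H$ is
    locally convex and $\eta$ is a geodesic for $s>0$.  It does not
    meet $\Gamma$.  Indeed, each arc separates $D$, so a contact would
    be tangential, and then $\eta$ would run along that arc and never
    reach $y$.

    Let $u(s)$ be the distance from $\eta(s)$ to $\Gamma\cup\{p\}$, so
    that $0<u(s)\leq d(\eta(s))\leq s$ for $s>0$.  We claim that there
    are $\delta\in(0,1)$ and $s_j\to0$ with
    \begin{equation}  \label{eq:room}
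        u(s_j)\geq\delta\,d(\eta(s_j)).
    \end{equation}
    This is clear if $u(s)=d(\eta(s))$ for arbitrarily small $s>0$.
    Otherwise, for each $s$ in some interval $(0,s_0]$, the distance
    $u(s)$ is realised by a geodesic segment $\beta\subset D$ that
    meets $\Gamma$ orthogonally.  Vary $\beta$ by sliding one end
    along $\eta$ and the other along $\Gamma$, using a variation field
    whose normal part $V$ is parallel along $\beta$.  Both ends move
    along geodesics, so the second variation of length is
    $-\int_\beta K|V|^2\leq0$.  Thus at each point $u$ is touched from
    above by a smooth function with nonpositive second derivative, and
    so $u$ is concave on $(0,s_0]$.  Being positive, it satisfies
    $u(s)\geq s\,u(s_0)/s_0$, and (\ref{eq:room}) follows.

    Put $x_j=\eta(s_j)$.  By (\ref{eq:room}) the balls
    $B(x_j,\delta d(x_j))$ lie in $H$.  They tend to $p$, so
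    infinitely many of them are disjoint, and (C) completes the proof.
\end{proof}

\section{Gage's flow.}  \label{sec:flow}
Call a smoothly embedded closed disk $\Omega\subset D$ \emph{balanced}
if $\int_\Omega K=2\pi$.  We move its boundary by
\begin{equation}  \label{eq:flow}
    \partial_t\gamma=(k/K)\,\nu.
\end{equation}
The following is due to Angenent \cite{AngI,AngII} and, for the last
assertion, to Oaks \cite[Corollary~6.2]{OakSin}.  See also
\cite{CZhCur}.

\begin{other}  \label{th:oaks}
    Let $\Phi$ be a smooth positive function on a closed oriented
    Riemannian surface.  From any smooth embedded loop, the equation
    $\partial_t\gamma=\Phi k\nu$ has a unique smooth solution on a
    maximal interval $[0,t_{\max})$.  The solution stays embedded and,
    on compact time intervals, depends continuously on the initial
    loop.  If $t_{\max}<\infty$ then it shrinks to a point as
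    $t\to t_{\max}$.
\end{other}

\subsection{Long time existence}

\begin{prop}  \label{th:exist}
    Under (\ref{eq:flow}) a balanced disk $\Omega_0$ evolves through
    balanced disks $\Omega_t$ for all $t\geq0$, depending continuously
    on $\Omega_0$.  If $\partial\Omega_t$ lies in $U$ at one time,
    then it does so at all later times.
\end{prop}
\begin{proof}
    By (\ref{eq:rss}), along the flow
    \[ r_t=\big(r_{ss}-\nabla^2r(T,T)\big)/K. \]
    So where $r\leq r_0$, property (B) gives $r_t<0$ at a maximum of
    $r$ on the loop, and $r_t>-Cr$ at a minimum.  By considering the
    first time of failure, we see that the condition $r<r_0$ is
    preserved, and so is the condition $r>\epsilon e^{-Ct}$ for any
    $\epsilon\in(0,r_0)$.

    Hence, up to any given time, the loop and all nearby loops stay in
    a fixed compact subset of $D$.  Alter $g$ and $\Phi=1/K$ outside a
    neighbourhood of this set so that they extend smoothly and
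    positively over $p$, and apply Theorem~\ref{th:oaks}.  It remains
    to exclude shrinking to a point of $D$.  With $\nu$ pointing
    inwards, the Gauss-Bonnet theorem gives
    \[ \frac{d}{dt}\int_{\Omega_t}K=-\int_{\partial\Omega_t}k\,ds
    =\int_{\Omega_t}K-2\pi. \]
    So $\Omega_t$ stays balanced, and cannot shrink to such a point.
\end{proof}

\subsection{Limits of a single loop}

\begin{prop}  \label{th:limit}
    Suppose that $D$ has no embedded closed geodesic, and let
    $\Omega_t$ be the evolution of a balanced disk.  Then there are
    times $t_i\to\infty$ at which the loops $\partial\Omega_{t_i}$,
    suitably parametrised, converge uniformly in $S^2$ to a loop with
    image $\Gamma\cup\{p\}$, where:

    (a) $\Gamma$ is a finite, possibly empty, union of disjoint
    embedded arcs;

    (b) each point of $D-\Gamma$ lies outside $\Omega_{t_i}$ for all
    large $i$;

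    (c) if $\Gamma\neq\emptyset$ then $\partial\Omega_0$ has length at
    least $2\ell$.
\end{prop}
\begin{proof}
    The length $L(t)$ of $\partial\Omega_t$ satisfies
    $L'=-\int k^2/K\,ds$.  So it decreases to a limit $L_\infty$, and
    there are $t_i\to\infty$ at which $\int k^2/K\,ds\to0$.
    Parametrise $\partial\Omega_{t_i}$ by
    $\gamma_i:\mathbb R/\mathbb Z\to D$ with constant speed $L(t_i)$.
    By (A) and the Arzel\`a-Ascoli theorem, we may assume that the
    $\gamma_i$ converge uniformly to a loop $\gamma$ in $S^2$.

    Let $I=\gamma^{-1}(D)$.  On a compact subinterval of $I$ the
    functions $K\circ\gamma_i$ are uniformly bounded, so the covariant
    acceleration of $\gamma_i$ tends to zero in $L^2$.  Hence
    $\gamma_i\to\gamma$ in $C^1$ locally on $I$, and there $\gamma$ is
    a geodesic of speed $L_\infty$.  A transverse crossing of $\gamma$
    with itself would persist in the embedded loops $\gamma_i$.  So
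    any two branches of $\gamma$ that meet in $D$ are tangent, and
    trace out the same geodesic.

    (a) Suppose that $I$ is the whole circle.  Then $\gamma$ is not
    constant, because balanced disks cannot shrink to a point of $D$.
    So $\gamma$ covers an embedded closed geodesic, contrary to
    assumption.  Thus each component of $I$ parametrises an arc.
    These arcs are embedded, and any two are equal or disjoint.  There
    are finitely many components, since the lengths of arcs have a
    positive lower bound.

    (b) Let $y$ lie in the component $H$ of $D-\Gamma$.  By
    Lemma~\ref{th:infinite} there is a compact connected set
    $E\subset H$ with $y\in E$ and $\int_EK>2\pi$.  For large $i$ the
    loop $\gamma_i$ misses $E$, so $E$ lies either inside or outside
    $\Omega_{t_i}$.  It has too much curvature to lie inside.

    (c) Suppose that $I$ has exactly one component, so that $\gamma$
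    traverses a single arc once.  Take a short segment that crosses
    this arc transversally at one point.  For large $i$ the loop
    $\gamma_i$ also meets the segment exactly once, transversally, so
    one end of the segment lies in $\Omega_{t_i}$.  This contradicts
    (b).  Hence if $\Gamma\neq\emptyset$ then $I$ has at least two
    components, and $L(0)\geq L_\infty\geq2\ell$.
\end{proof}

\subsection{Choice of the initial loop}
A \emph{centred family} assigns to each $x\in D$ a balanced disk
$\Omega^x$ containing $x$, in such a way that the smooth loop
$\partial\Omega^x$ varies continuously with $x$, and $\Omega^x$ tends
to $p$ as $x\to p$.

\begin{defn}  \label{def:long}
    The shortest geodesic of $D$ is {\bf long} if there is a centred
    family in which every loop $\partial\Omega^x$ has length less than
    $2\ell$.
\end{defn}

Definition~1 of \cite{NRuClo} asks for this inequality on the family
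of \cite[Corollary~3.5]{NRuClo}, with the shortest of all arcs in
place of $\ell$.  That family is centred, since near $p$ it consists
of round disks in the coordinates $(r,\theta)$ with centre
$(a,\theta_0)$ and radius less than $a$.  So their condition implies
the one above.

\begin{proof}[Proof of Theorem~\ref{th:main}]
    Suppose that $D$ has no embedded closed geodesic.  In each case we
    find a balanced disk that contradicts Proposition~\ref{th:limit}.

    (i) Let $\phi$ be an isometry of finite order $n>2$.  By
    uniformisation, $D$ is conformal to the Euclidean or hyperbolic
    plane, on which $\phi$ acts as an isometry of order $n$.  So
    $\phi$ is a rotation about a point $o$.  The round disks centred
    at $o$ are invariant and exhaust $D$.  Since $\int_DK=\infty$, one
    of them is balanced; take it as $\Omega_0$.  By uniqueness of the
    flow, every $\Omega_t$ is invariant, so it contains $o$, the only
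    fixed point of $\phi$.  By (b), $o\in\Gamma$.  The limit $\Gamma$
    is also invariant, so by (a) it has a tangent line at $o$ that is
    preserved by a rotation of order $n>2$.  This is impossible.

    (ii) Take a family as in Definition~\ref{def:long}, and let
    $\Omega^x_t$ be the evolution of $\Omega^x$.  Choose a closed disk
    $\Delta\subset D$ whose boundary winds once around $U$, and is so
    close to $p$ that $\Omega^x\subset U$ for all
    $x\in\partial\Delta$.  Since $\Delta$ is contractible, we can mark
    a point $F_0(x)\in\partial\Omega^x$ continuously in $x\in\Delta$.
    Following the marked points under the flow gives a homotopy
    $F_t:\Delta\to D$ with $F_t(x)\in\partial\Omega^x_t$.

    For $x\in\partial\Delta$ the change in $\theta$ along a path in
    $\Omega^x$ from $x$ to $F_0(x)$ is a well-defined real number, and
    it is continuous in $x$.  So $F_0|_{\partial\Delta}$ also winds
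    once around $U$.  By Proposition~\ref{th:exist} the loops
    $F_t|_{\partial\Delta}$ stay in $U$, so each of them winds once
    around $U$.  Therefore $F_t$ cannot map all of $\Delta$ into $U$,
    and the compact set
    \[ A_t=\{x\in\Delta:\ \partial\Omega^x_t\not\subset U\} \]
    is nonempty.  By Proposition~\ref{th:exist} again, $A_t$ decreases
    as $t$ increases.  So some $x$ belongs to every $A_t$.  For this
    $x$ the loop $\partial\Omega^x_t$ meets the compact set $D-U$ at
    all times, and hence its limit has $\Gamma\neq\emptyset$.  By (c),
    $\partial\Omega^x$ has length at least $2\ell$, contrary to the
    choice of the family.
\end{proof}

\section{Corners.}  \label{sec:corner}
For toric surfaces, \cite[Theorem~4]{NRuClo} allows $D$ to be a
polygon whose metric is modelled on (\ref{eq:model}) along the edges
and on $y\,dx^2+x\,dy^2$, $x,y>0$, at the vertices.  In the second
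model take $r=xy$.  Then $K=(x+y)/(4x^2y^2)$ and
$\nabla^2r=\frac12(dx^2+dy^2)$, and the horizontal vectors are
$T=\pm(x,-y)/\sqrt{xy(x+y)}$.  Hence
\[ \frac{\nabla^2r(T,T)}{rK}=\frac{2(x^2+y^2)}{(x+y)^2}\in[1,2]. \]

Suppose that (A) holds, and that $r$ is a smooth positive function
whose small sublevel sets are punctured disks shrinking to $p$.
Suppose also that the pair $(g,r)$ is asymptotic to the two models in
the following sense.  Every sequence $z_j\to p$ has a subsequence
along which $g/d(z_j)^2$ and $r/r(z_j)$ converge in $C^2$, on the
balls $B(z_j,d(z_j)/2)$, to constant multiples of the metric and the
function $r$ of one of the models.  The ratio above and the integral
in (C) are unchanged by rescaling, so (B) and (C) hold.  The proof of
Theorem~\ref{th:main} used only $K>0$ and (A)--(C), so it applies to
these metrics as it stands.

\end{document}
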